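# Time-Optimal Thouless Pumping of Ultracold Fermions in Traps and Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Thouless pump transports a quantized charge that is insensitive to static imperfections, provided that it runs slowly. Fast pumps have been designed, but how fast a pump can run while keeping this insensitivity has remained open. Here we determine that limit. Suppose that a Rice-Mele pump with tunnelling at most $J$ must work with error $\varepsilon$ in every static potential whose site-to-site differences lie in a window of width $W$. We prove that its shortest period is asymptotically $\hbar W\ln(1/\varepsilon)/(\pi J^2)$. The lower bound holds for every drive, adiabatic or not, and an explicit sequence attains it. We extend the sharp trade-off to any Chern number and obtain the largest range of a pump in a harmonic trap. We also show that no drive or interaction can advance a cloud through strong disorder faster than a velocity of order $J^2/\hbar W$.

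---

The charge that a filled band carries during one slow, periodic cycle is a Chern number [1], and weak disorder and interactions do not change it [2]. Nakajima *et al.* observed this with ultracold fermions [3], and Lohse *et al.* with bosons [4]. In Ref. [3] the centre of mass (CoM) moved by $0.94(7)$ cells per cycle. The pump needed a period longer than about 30 ms, and the motion saturated after about six cycles, which the authors attributed to the trap. Later experiments showed how pumping fails in strong disorder [5] and reverses on a steep trap slope [6].

Much theoretical work has aimed at removing the restriction on speed. Finite speed generally spoils quantization [7], but exact rapid cycles [8], shortcuts to adiabaticity [9–11] and time-optimal drives [12] can restore it. These protocols are constructed for a known Hamiltonian. The recent general speed limit of Ref. [13] requires a period of order $\hbar/J$ per pumped atom, and does not involve robustness. None of these results says how quickly a single drive can pump accurately in a whole range of static potentials, which is the main reason to use a topological pump.

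In this Letter, we answer this question with matching upper and lower bounds. Our starting point is a determinant inequality that Denisov proved for finite systems of differential equations [14]. Its two-level case is the energy formula of magnetic-resonance pulse design [15], a relative of the Bode-Fano limit [16]. The new results are the optimal period, the cost of a nonzero Chern number, the range in a trap, and a velocity bound for interacting atoms. All are analytical results for tight-binding lattices. We set $\hbar=1$ and $L=\ln(1/\varepsilon)$.

We consider fermions with the single-particle Hamiltonian

$$
h(t)=-\sum_j\Big(J_j(t)\,|j+1\rangle\langle j|+\mathrm{h.c.}\Big)+\sum_j\big(u_j(t)+w_j\big)|j\rangle\langle j| . \tag{1}
$$

The *drive* consists of the amplitudes $J_j(t)$ and the energies $u_j(t)$, and has period $T$. The static potential $w_j$ represents a force, a trap or disorder. The drive may not depend on $w$, but the $u_j(t)$ can be as large and as fast as desired (see Methods A).

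In a Rice-Mele drive [17], the even bonds have amplitude $J_0(t)$, the odd bonds have amplitude $J_1(t)$, and $u_j=(-1)^j\Delta(t)$. We impose

$$
|J_0(t)|+|J_1(t)|\le J . \tag{2}
$$

This includes the usual amplitudes $\bar J\pm\delta$ with $|\delta|\le\bar J$, for which $J=2\bar J$. We call the drive $(W,\varepsilon)$-*robust* if, whenever all $|w_{j+1}-w_j|\le W/2$, an atom on any even site advances by one cell in one period with probability at least $1-\varepsilon$. Let $T_*$ be the infimum of the periods of such drives.

**Theorem 1.** *For all $W,J>0$ and $0<\varepsilon<1$,*

$$
\frac{W L}{\pi J^2}\;\le\;T_*\;\le\;\frac{W(L+2)}{\pi J^2}+\frac{17\,(L+11)^{3/2}}{J}. \tag{3}
$$

*The lower bound holds even if robustness is required only against uniform forces, $w_j=Fj$ with $|F|\le W/2$.*

The ratio of the two bounds tends to one as $L\to\infty$ and $W/(J\sqrt L)\to\infty$. The upper bound is reached by linear Landau-Zener sweeps on alternate bonds, with the tunnelling switched smoothly outside the window (see Methods B). Transport by alternating double wells is an established idea [4,18]. The theorem shows that, to leading order, no composite sequence, shortcut or simultaneous use of both bonds can beat this version of it.

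The same sequence gives a guarantee for the quantity measured in Ref. [3]. Start from any mixture of occupation patterns on the even sites, so that thermal holes are allowed. After $M$ cycles, the CoM shift per cycle differs from one cell by at most $M\varepsilon$, in every potential within the window (see Supplementary Information S4).

The lower bound follows from a sum rule. Cut the chain at bond $j$, let $P$ project on the sites up to $j$, and put $Q=1-P$. Let $U_F$ be the one-cycle propagator when $Fl$ is added to each $w_l$, and let $s_i(F)$ be the singular values of $QU_FP$. Then

$$
\int_{-\infty}^{\infty}\Lambda_j(F)\,dF\le 2\pi A_j,\qquad
\Lambda_j=\sum_i\ln\frac1{1-s_i^2},\qquad A_j=\int_0^T|J_j|^2dt . \tag{4}
$$

Here $e^{-\Lambda_j}$ is the probability that a completely filled left half of the chain would release no atom. A pump that reliably carries even one atom across the cut must make $\Lambda_j$ large. It can do so only for a limited range of forces (see Supplementary Information S1 and S2).

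Equation (4) also limits the distance over which a pump works in a harmonic trap, $w_j=\kappa(j-c)^2/2$. Let $N_\varepsilon$ count the cells in which the one-cycle error is at most $\varepsilon$. For every Rice-Mele drive, its average over the trap centre $c$ obeys

$$
\overline{N_\varepsilon}\le\frac{\pi J^2T}{2\kappa L}. \tag{5}
$$

The sequence of Theorem 1 attains this range to leading order.

A general Thouless pump does not start from atoms on single sites. Its Wannier orbitals extend across the cut, and its band disperses. The next result shows that the same constant nevertheless applies, with the Chern number as a factor. The definitions are given in Methods C.

**Theorem 2.** *Consider any drive in Eq. (1). Suppose that, for every force $F$ in a set of measure $W$, it pumps an exponentially localized band with index $\nu\ne0$ and leakage at most $\varepsilon$ per cycle. At fixed localization constants,*

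$$
A_j\ \ge\ \frac{|\nu|\,W}{2\pi}\,\big[L-O(\ln L)\big]. \tag{6}
$$

*The coefficient $|\nu|/2\pi$ is optimal. In particular, a drive can pump such a band without leakage only for a set of forces of measure zero.*

The band may depend on $F$ in any way, so the theorem also covers optimally prepared initial states. An explicit remainder is given in Supplementary Information S3. The last statement shows that every exactly leak-free pump in this class is necessarily fine-tuned.

We finally allow interactions, and drives that need not be periodic in space or time. Take fermions with $N_s$ spin components on a chain of any finite length. Add to the Hamiltonian an arbitrary time-dependent function of the occupation numbers.

**Theorem 3.** *Let $|J_j(t)|\le J$, and let the $w_j$ be independent random variables with probability densities at most $1/W$. Let the initial cloud lie on the sites $j\le0$, in a state independent of $w$. The averaged probability of finding any atom on a site $j\ge\ell\ge1$ at time $t$ satisfies*

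$$
p_\ell(t)\le\frac{(\gamma t)^\ell}{\ell!},\qquad \gamma=\frac{2\pi N_sJ^2}{W}. \tag{7}
$$

*For $N_s=1$, the lower bound in Eq. (3) also holds for any interacting Rice-Mele drive that advances the front of a cloud by one cell with error at most $\varepsilon$, whenever all $|w_{j+1}-w_j|\le W/2$.*

The front therefore moves no faster than $e\gamma$. For $W\gg J$ this is far below the Lieb-Robinson velocity, which is of order $J$ [19]. Earlier improvements of that velocity use weak links [20] or sparse strong impurities [21]. Equation (7) needs only ordinary on-site disorder and permits arbitrary control. For uniformly distributed disorder and large $W/J$, the sequence of Theorem 1 covers $\ell$ sites in a time of order $(W/J^2)\,\ell\ln\ell$. The bound is thus tight up to a logarithm (see Supplementary Information S5).

The remainder in Eq. (3) is generous, and at moderate $W/J$ an exactly solvable pulse gives better numbers. With the peak tunnelling and trap frequency reported in Ref. [3], it has a period of about 8 ms and an error below $10^{-3}$ per cycle, over about 50 cells on either side of the trap centre (see Supplementary Information S6). These are predictions of Eq. (1), which omits higher bands and transverse motion. We do not claim that Eq. (5) explains the observed saturation, which occurs at a much shorter distance.

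Equations (3) and (5) give a benchmark that any faster pumping scheme can be tested against by adding a uniform force. Two cases remain open. Our interacting bounds concern a front moving into empty sites, and do not cover an interacting gas on both sides of a cut. A deep sliding lattice moves its wells bodily, so it is not limited by tunnelling and needs a separate analysis.

## Methods

### A. Drives and propagators

All drive functions are piecewise continuous and bounded on $[0,T]$. The $J_j$ may be complex and are bounded uniformly in $j$. The real energies $u_j$ and $w_j$ need not be bounded in $j$. On the infinite chain we define the propagator in the interaction picture of the diagonal part of Eq. (1). The remaining generator is bounded, so its Dyson series converges in norm.

### B. The optimal sequence

Set

$$
n=\lceil L\rceil+10,\qquad v=\frac{2\pi J^2}{L+2},\qquad m=16J\sqrt n,\qquad b=\frac{24n}{m},
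$$

and let $t_1=(W/2+m)/v$ and $t_2=t_1+(n+1)b$. The envelope $g(t)$ equals $J$ for $|t|\le t_1$ and vanishes for $|t|\ge t_2$. Each ramp between these values is a step convolved with $n+1$ normalized boxes of width $b$. Hence $g\in C^n$, $0\le g\le J$, and

$$
|g^{(l)}|\le J(2/b)^l\qquad(0\le l\le n). \tag{8}
$$

In each half cycle, the local time $t$ runs from $-t_2$ to $t_2$:

- In the first half, $J_0=g$, $J_1=0$ and $2\Delta=vt$.
- In the second half, $J_0=0$, $J_1=g$ and $2\Delta=-vt$.

For $w=0$ the cycle is gapped and winds once around the degeneracy point. Since $L+2\le n-8$ and $n\le L+11$, its period is

$$
T=4t_2=\frac{W(L+2)}{\pi J^2}+\frac{\sqrt n}{J}\Big[\frac{32}{\pi}(L+2)+6(n+1)\Big]
\le\frac{W(L+2)}{\pi J^2}+\frac{17(L+11)^{3/2}}{J}. \tag{9}
$$

### C. Band, leakage and index

A *band* is the span of orthonormal orbitals $\{\varphi_l\}_{l\in\mathbb Z}$, such as the occupied Wannier functions ordered by position. Let $\Pi$ be its projector. Let $\Pi_{\le l}$ and $\Pi_{>l}$ project on the orbitals with the indicated labels. We call the band *exponentially localized*, with constants $C\ge1$ and $\xi>0$, if for all integers $\rho\ge0$

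$$
\|Q\Pi_{\le-\rho}\|,\ \|P\Pi_{>\rho}\|\le Ce^{-\rho/\xi}. \tag{10}
$$

Its *leakage* under the one-cycle propagator $U$ is at most $\varepsilon<1$ if

$$
\|(1-\Pi)U\Pi\|^2,\ \|\Pi U(1-\Pi)\|^2\le\varepsilon . \tag{11}
$$

Its *index* $\nu$ is the dimension of the kernel minus that of the cokernel of $\Pi_{\le0}U\Pi_{\le0}$, acting on the range of $\Pi_{\le0}$. This is the standard count of orbitals carried across the cut [22]. For a translation-invariant band it is the winding number of the projected propagator, which equals the Chern number for slow driving [23].

## Supplementary Information

### S1. Sum rule for a degenerate lowest level

In this section we prove the inequality behind all our lower bounds. The use of analyticity follows Ref. [14]. We allow a degenerate lowest level because interacting atoms require it.

**Lemma.** *On a finite-dimensional space, let $K(t)$ be Hermitian, bounded and piecewise continuous. Let $Y\ge0$, and let $E$ project on $\ker Y$. From the same unit vector in $\ker Y$, solve*

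$$
i\dot\psi_z=(K+zY)\psi_z,\qquad i\dot\phi=EKE\phi .
$$

*Then $f(z)=\langle\phi(T)|\psi_z(T)\rangle$ satisfies*

$$
\int_{-\infty}^\infty\ln\frac1{|f(\lambda)|^2}\,d\lambda\le2\pi S,\qquad
S=\int_0^T\langle K\phi|\,Y^{-1}(1-E)\,|K\phi\rangle\,dt . \tag{S.1}
$$

*Proof.* The case $Y=0$ is trivial. The function $f$ is entire. For $\operatorname{Im}z\le0$ we have $\frac{d}{dt}\|\psi_z\|^2=2\operatorname{Im}z\,\langle\psi_z|Y\psi_z\rangle\le0$, so $|f|\le1$ there.

Put $z=-iy$ with $y>0$, and write $\psi=\psi_{-iy}$ and $\eta=(1-E)\psi$. Then

$$
\eta(t)=-i\int_0^te^{-yY(t-s)}(1-E)K(s)\psi(s)\,ds . \tag{S.2}
$$

Let $k=\sup\|K\|$ and let $y_0$ be the smallest positive eigenvalue of $Y$. Equation (S.2) gives $\|\eta\|\le k/(yy_0)$. The vector $E\psi$ solves the equation for $\phi$ with the source $EK\eta$, so $\|E\psi-\phi\|\le k^2T/(yy_0)$. Thus $\psi\to\phi$ uniformly as $y\to\infty$.

It follows from Eq. (S.2) that $y\eta$ stays bounded and tends to $-iY^{-1}(1-E)K\phi$ at every continuity point $t>0$. Since $\frac d{dt}\langle\phi|\psi\rangle=-i\langle\phi|K\eta\rangle$, dominated convergence gives

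$$
y\,[1-f(-iy)]\to S .
$$

A bounded analytic function in a half-plane obeys the Poisson inequality for $\ln|f|$ [24], which here reads

$$
\frac1\pi\int_{-\infty}^\infty\frac{y^2}{\lambda^2+y^2}\,\ln\frac1{|f(\lambda)|}\,d\lambda\le-y\ln|f(-iy)| .
$$

The right side tends to $S$. The integrand is nonnegative and increases with $y$, so monotone convergence proves Eq. (S.1). ∎

### S2. Lower bound on the period and range in a trap

We first derive Eq. (4) on a finite chain, where it is Theorem 3.1 of Ref. [14]. Let $\Omega$ be the state with all sites up to $j$ filled and the others empty. In its particle-number sector, $\Omega$ is the unique minimizer of $\hat X=\sum_l l\,\hat n_l$.

Apply the lemma with $Y=\hat X-\min\hat X$, taking for $K$ the second quantization of $h$. The only term of $K$ that changes $\Omega$ is the hop from $j$ to $j+1$. It produces a state with $Y=1$, so $S=A_j$. Moreover,

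$$
|f(F)|^2=|\det PU_FP|^2=\prod_i(1-s_i^2),
$$

with the determinant taken on the range of $P$. This proves Eq. (4) for a finite chain.

On the infinite chain, $[P,U]$ is trace class because $[P,h]$ has rank at most two. Switch off all bonds outside $[-N,N]$. The resulting propagators converge strongly to $U_F$, term by term in the Dyson series. By the max-min principle, each singular value is lower semicontinuous under strong convergence. Fatou's lemma, applied to the sum over $i$ and the integral over $F$, now gives Eq. (4).

**Lower bound in Theorem 1.** For $|F|\le W/2$, an atom goes from site 0 to site 2 with probability at least $1-\varepsilon$. For each of the cuts $j=0$ and $j=1$, this implies $s_1^2\ge1-\varepsilon$ and hence $\Lambda_j\ge L$. Equation (4) gives $WL\le2\pi A_j$. Adding the two inequalities and using Eq. (2),

$$
2WL\le2\pi(A_0+A_1)\le2\pi J^2T .
$$

**Range in a trap.** Up to a constant, the trap is $\kappa l^2/2+Fl$ with $F=-\kappa c$. Equation (4) therefore gives $\int\Lambda_j(c)\,dc\le2\pi A_j/\kappa$. Translation invariance of the drive gives $\Lambda_{j+2i}(c)=\Lambda_j(c-2i)$.

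Choose $j\in\{0,1\}$ with $A_j\le J^2T/2$. Each cell $i$ counted by $N_\varepsilon$ has $\Lambda_{j+2i}\ge L$, so

$$
L\,\overline{N_\varepsilon}\le\frac12\int_0^2dc\sum_i\Lambda_j(c-2i)\le\frac{\pi A_j}{\kappa}\le\frac{\pi J^2T}{2\kappa}.
$$

This is Eq. (5). Conversely, the sequence of Methods B works on every bond with $\kappa|l+\tfrac12-c|\le W/2$. These bonds cover $W/2\kappa+O(1)$ cells, and $W\simeq\pi J^2T/L$ in the regime where Eq. (3) is sharp.

### S3. Pumps with arbitrary Chern number

In this section we prove Theorem 2. A single cycle need not carry an extended orbital completely across the cut. We therefore use the index to show that many cycles carry many orbitals across. By reflection we may take $\nu\ge1$, and we assume $L\ge1$.

Fix a force in the given set, and let $V=\Pi U\Pi$. By Eq. (11), $V$ is invertible on the band. By Eq. (10), the operator

$$
P\Pi-\Pi_{\le0}=P\Pi_{>0}-Q\Pi_{\le0}
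$$

is a norm limit of finite-rank operators. So is its adjoint. Since $[P,U]$ is also compact, $[V,\Pi_{\le0}]$ is compact. Thus $\Pi_{\le0}V\Pi_{\le0}$ is Fredholm, and $\Pi_{\le0}V^M\Pi_{\le0}$ has index $M\nu$. Its kernel has dimension at least $M\nu$.

Choose

$$
\rho=\big\lceil\xi\ln(C/\sqrt\varepsilon)\big\rceil,\qquad M=2\rho\lceil L\rceil .
$$

On vectors $\chi$ in this kernel, impose the $2\rho$ linear conditions

$$
\langle\varphi_l|\chi\rangle=0\quad(-\rho<l\le0),\qquad
\langle\varphi_l|V^M\chi\rangle=0\quad(0<l\le\rho).
$$

A subspace $\mathcal S$ of dimension at least $M\nu-2\rho$ remains. For a unit vector $\chi\in\mathcal S$, we have $\chi=\Pi_{\le-\rho}\chi$ and $V^M\chi=\Pi_{>\rho}V^M\chi$. Equation (10) then gives

$$
\|Q\chi\|\le\sqrt\varepsilon,\qquad\|PV^M\chi\|\le\sqrt\varepsilon .
$$

A telescoping sum and Eq. (11) give $\|(U^M-V^M)\chi\|\le M\sqrt\varepsilon$. Therefore

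$$
\|PU^MP\chi\|\le(M+2)\sqrt\varepsilon,\qquad\|P\chi\|^2\ge1-\varepsilon\ge\tfrac12 .
$$

The space $P\mathcal S$ has the same dimension as $\mathcal S$. By the max-min principle, at least $M\nu-2\rho$ singular values of $QU^MP$ satisfy $1-s_i^2\le2(M+2)^2\varepsilon$.

Now apply Eq. (4) to $M$ cycles, for which $A_j$ becomes $MA_j$:

$$
W(M\nu-2\rho)\Big[L-\ln\big(2(M+2)^2\big)\Big]\le2\pi MA_j .
$$

Since $(M\nu-2\rho)/M\ge\nu(1-1/L)$, we obtain

$$
A_j\ge\frac{\nu W}{2\pi}\Big[L-1-\ln\big(2(M+2)^2\big)\Big]. \tag{S.3}
$$

If the bracket is negative, this inequality is trivial. At fixed $C$ and $\xi$ we have $M=O(L^2)$, which proves Eq. (6).

A band without leakage satisfies the hypotheses for every $\varepsilon>0$. For fixed $C$, $\xi$ and $\nu$, Eq. (S.3) then forces $W=0$. The argument also works with outer measure, because $\Lambda_j$ is measurable. A countable union over integer values of $C$, $\xi$ and $\nu$ proves the last claim of Theorem 2. Optimality of the coefficient is shown at the end of S4.

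### S4. Error of the optimal sequence

In this section we prove the upper bound in Theorem 1. During each half cycle the chain splits into independent pairs of sites. Up to phases, each pair has the Hamiltonian

$$
H=\begin{pmatrix}x/2&g\\ g&-x/2\end{pmatrix},\qquad x=vt+\lambda,\qquad|\lambda|\le W/2 .
$$

For constant coupling $g=J$ on the whole time axis, the Landau-Zener formula [25] gives the modulus of the amplitude to remain on the first site:

$$
e^{-\pi J^2/v}=\sqrt\varepsilon/e . \tag{S.4}
$$

We compare the finite pulse with this solution by a superadiabatic iteration, in the spirit of Ref. [26]. The two couplings agree for $|t|\le t_1$. On both tails $|t|\ge t_1$ we have $|x|\ge m$.

**Approximate solutions.** For a differentiable function $r(t)$, define

$$
R=g(1-r^2)-xr-i\dot r .
$$

Direct substitution gives

$$
(i\partial_t-H)\binom1r=-\Big(\frac x2+gr\Big)\binom1r-\binom0R .
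$$

Let $\chi=(1,r)^{\mathsf T}/\sqrt{1+|r|^2}$. The component of $(i\partial_t-H)\chi$ along $\chi$ is real and can be removed by a phase. The orthogonal component has norm at most $|R|$. By Duhamel's formula, an exact solution that starts at $\chi$ stays within $\int|R|\,dt$ of $\chi$, up to a phase.

**Iteration.** On either tail, set

$$
r_0=0,\qquad r_{k+1}=\frac{g(1-r_k^2)-i\dot r_k}{x},\qquad D_k=r_k-r_{k-1}.
$$

Then $D_1=g/x$, and

$$
D_{k+1}=-\frac{g(r_k+r_{k-1})D_k+i\dot D_k}{x}. \tag{S.5}
$$

The residual of $r_n$ is $R=xD_{n+1}$.

At a fixed time, put $\theta=b/3=8n/m$ and define

$$
\|a\|_p=\sum_{l=0}^p\frac{\theta^l}{l!}\,|a^{(l)}(t)| .
$$

These seminorms are submultiplicative and increase with $p$. They satisfy $\|\dot a\|_{p-1}\le(p/\theta)\|a\|_p$. Equation (8) gives $\|g\|_n\le Je^{2/3}\le2J$. Our parameters satisfy $\theta v\le m/2$, so a geometric series gives $\|1/x\|_n\le2/|x|$.

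We claim that

$$
\|D_{k+1}\|_{n-k}\le\frac{4J}{|x|}\Big(\frac m{2|x|}\Big)^k\qquad(0\le k\le n). \tag{S.6}
$$

The case $k=0$ is immediate. If the claim holds for all smaller indices, summation bounds the required seminorms of $r_k$ and $r_{k-1}$ by $8J/|x|\le8J/m$. Equation (S.5) then gives

$$
\|D_{k+1}\|_{n-k}\le\frac2{|x|}\Big(\frac{32J^2}m+\frac n\theta\Big)\|D_k\|_{n-k+1}
\le\frac m{2|x|}\|D_k\|_{n-k+1},
$$

where we used $m\ge16J$. This proves Eq. (S.6), both for the pulse and for the constant coupling.

On one tail, the accumulated error is therefore at most

$$
\int|R|\,dt\le\frac{4Jm\,2^{-n}}{v(n-1)}\le\frac{32}\pi\sqrt n\,2^{-n}<0.03\sqrt\varepsilon . \tag{S.7}
$$

The last step uses $e^{-n/2}\le e^{-5}\sqrt\varepsilon$, together with $\sqrt n\,(\sqrt e/2)^n\le0.40$ for $n\ge11$.

**Matching.** The function $r_n$ depends only on $x$ and on $g,\dots,g^{(n-1)}$ at the same time. This has three consequences:

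- At $t=\pm t_1$, it is the same for the pulse and for the constant coupling.
- For the pulse, it vanishes at $t=\pm t_2$.
- For the constant coupling, it tends to zero as $t\to\pm\infty$.

Start both evolutions on the first site. At $-t_1$, each is within the error (S.7) of the same vector $\chi$, up to a phase. They then evolve identically until $t_1$. On the outgoing tails, each value of $|\langle\chi|\psi\rangle|$ changes by at most the error (S.7), and its final value is the modulus of the amplitude to remain.

There are four such errors in total. By Eq. (S.4), the amplitude to remain after the pulse is at most

$$
(1/e+0.12)\sqrt\varepsilon<\tfrac12\sqrt\varepsilon . \tag{S.8}
$$

Each bond is thus crossed with probability at least $1-\varepsilon/4$. Together with Eq. (9), this completes the proof of Theorem 1.

**CoM shift.** An atom moves by at most one site per half cycle. Only one path therefore advances by $M$ cells in $M$ cycles. Its probability is at least $(1-\varepsilon/4)^{2M}\ge1-M\varepsilon/2$. Every other outcome differs from it by at most $2M$ cells. The mean shift per cycle is thus within $M\varepsilon$ of one cell. For a mixture of occupation patterns, the CoM shift is an average of these single-atom shifts.

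**Sharpness of Theorem 2.** Let $\Pi$ project on the even sites. Equation (S.8) gives leakage at most $\varepsilon$. The operator $\Pi U\Pi$ is a shift with weights of modulus at least $1-\varepsilon/4$, plus a diagonal operator of norm at most $\varepsilon/4$. Its index across the cut is therefore one.

Each bond has $A_j\le J^2T/2$, and by Eq. (9) this bound tends to $W(L+2)/2\pi$ as $J\to0$. Repeating the cycle $\nu$ times, with $\varepsilon/\nu^2$ in place of $\varepsilon$, gives index $\nu$ and leakage at most $\varepsilon$. It attains the leading term of Eq. (6).

### S5. Effect of interactions and disorder

In this section we prove Theorem 3. Suppose that all atoms start on sites up to $j$, and let $P_0$ be the probability that none lies beyond $j$ at time $t$. Apply the lemma with $Y=\hat n_{j+1}$ and $z=w_{j+1}$, keeping all other energies fixed.

The projected solution $\phi$ is the fully interacting evolution with bond $j$ switched off. It has no atom beyond $j$, so $|f|^2\le P_0$. In addition,

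$$
(1-E)K\phi=-J_j\sum_\sigma\hat c^\dagger_{j+1,\sigma}\hat c_{j,\sigma}\,\phi .
$$

This vector has $Y=1$ and squared norm $|J_j|^2\langle\hat n_j\rangle_\phi$. Hence

$$
\int_{-\infty}^\infty\ln\frac1{P_0}\,dw_{j+1}\le2\pi\int_0^t|J_j(s)|^2\langle\hat n_j(s)\rangle_{\phi}\,ds . \tag{S.9}
$$

Convexity of $-\ln$ extends this inequality to mixed initial states.

Let $q_j(t)$ be the disorder-averaged probability that site $j$ is occupied when bond $j$ is switched off. The average of $\langle\hat n_j\rangle_\phi$ is at most $N_sq_j$. We use $1-P_0\le\ln(1/P_0)$, average over $w_{j+1}$ with its density bounded by $1/W$, and then average over the other energies. Equation (S.9) becomes

$$
p_{j+1}(t)\le\gamma\int_0^tq_j(s)\,ds .
$$

Switching off bond $j+1$ gives another admissible drive with the same $q_j$. The same inequality therefore holds with $q_{j+1}$ on the left. Induction from $q_0\le1$ proves Eq. (7).

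For the second claim, let the front start on site 0 and reach site 2 with probability at least $1-\varepsilon$. For $j=0$ and $j=1$ in turn, vary $w_{j+1}$ over $[-W/2,W/2]$ and set all other static energies to zero. Then $P_0\le\varepsilon$ and $\langle\hat n_j\rangle\le1$. Equation (S.9) gives $WL\le2\pi A_j$, and the period bound follows as in S2.

Finally, let the energies be uniform on $[-W/2,W/2]$, so that their differences lie in a window of width $2W$. Use the sequence of Methods B with this window and $\varepsilon=1/\ell$, where $\ell\ge2$. A single atom then reaches site $\ell$ with probability above one half, in the time $O(\ell W\ln\ell/J^2+\ell\ln^{3/2}\ell/J)$.

### S6. An example with experimental parameters

For moderate windows, replace each sweep by $g=J\operatorname{sech}(t/\tau)$ and $x=\lambda+B\tanh(t/\tau)$, with $B>2J$. The exact Demkov-Kunike solution [27] gives the probability of remaining on the initial site as

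$$
\frac{\cosh\pi\lambda\tau+\cosh\big(\pi\tau\sqrt{B^2-4J^2}\big)}{\cosh\pi\lambda\tau+\cosh\pi B\tau}. \tag{S.10}
$$

Choose $B=5J/2$ and $J\tau=2.8$. For $|\lambda|\le3J/2$, this probability is at most

$$
2(1+e^{-3\pi J\tau})\,e^{-\pi J\tau}<3.03\times10^{-4}.
$$

Truncating the pulse at $|t|=8\tau$ changes the amplitude by at most $\int_{|t|>8\tau}g\,dt\le4J\tau e^{-8}<0.0038$. Each bond then fails with probability below $5\times10^{-4}$, and the period is $T=32\tau=89.6/J$.

The lattice of Ref. [3] has peak tunnelling $J\approx1.70E_R$, with recoil energy $E_R/h\approx1.01$ kHz. This gives $T\approx8.3$ ms. Its 140 Hz trap and 266 nm site spacing give $\kappa\approx0.024E_R$. The condition $|\lambda|\le3J/2$ then holds over about 50 cells on either side of the trap centre.
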